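\documentclass[a4paper,oneside,reqno,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\def\Gr{\mathop{\rm Gr}\nolimits}
\def\n{\noindent}

\begin{document}
\centerline{\large\bf Log canonical thresholds along a flag and Monge-Amp\`ere masses}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\n{\bf Abstract.} We give a short proof of Ph\d{a}m Ho\`ang Hi\d{\^e}p's
inequality (arXiv:2304.02238) between the higher Lelong numbers of a function in
Cegrell's class and the log canonical thresholds of its linear sections. We
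deduce it from a weighted version of the inequality of de Fernex, Ein and
Musta\c{t}\u{a} (J. Algebraic Geom. 13: 603--615, 2004), valid for every flag of
subspaces. That version follows by using H\"older's inequality and the
restriction theorem in turn along the flag, and then counting monomials. No
degeneration of ideals and no semicontinuity theorem is needed.
\vskip 0.5cm
\n Keywords and Phrases: log canonical threshold, Lelong number, Cegrell class,
Hilbert-Samuel multiplicity, Okounkov body.

\section{Introduction and main results:}

The strength of a plurisubharmonic (psh) singularity can be measured by
integrability or by intersection numbers, and this note concerns a sharp
comparison between the two. Our convention is
$dd^c=\frac{i}{\pi}\partial\overline\partial$, which makes
$(dd^c\log\|z\|)^n$ the unit mass at $0\in\bC^n$. We work in the following class,
to which Cegrell \cite{Ce04} extended the Monge-Amp\`ere operator of Bedford and
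Taylor \cite{BT82}.

\begin{definition}
Let $\Omega\subset\bC^n$ be a bounded hyperconvex domain. A negative psh function
on $\Omega$ belongs to $\cE(\Omega)$ if, near each point, it is the limit of a
decreasing sequence of bounded psh functions on $\Omega$ with zero boundary values
and uniformly bounded total Monge-Amp\`ere masses.
\end{definition}

For $\varphi$ psh near $0$, the log canonical threshold $c(\varphi)$ is the
supremum of the $c\geq0$ for which $e^{-2c\varphi}$ is integrable near $0$
(see \cite{DK01}). Writing $\Gr(k,n)$ for the Grassmannian of $k$-dimensional
subspaces of $\bC^n$, put
$$c_0(\varphi)=0,\qquad c_k(\varphi)=\sup_{H\in\Gr(k,n)}c(\varphi|_H)
\quad(1\leq k\leq n).$$
If $\varphi\in\cE(\Omega)$ and $0\in\Omega$, put
$$e_k(\varphi)=\int_{\{0\}}(dd^c\varphi)^k\wedge(dd^c\log\|z\|)^{n-k}<+\infty.$$
In particular $e_1(\varphi)$ is the Lelong number of $\varphi$ at $0$.

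Our goal is a simpler proof of the first main theorem of \cite{Hi23}:

\begin{theorem}[{\cite[Theorem 1.2]{Hi23}}]\label{main}
Let $0\in\Omega$, $\varphi\in\cE(\Omega)$ and $1\leq k\leq n$. If
$e_1(\varphi)=0$, then $c_k(\varphi)=+\infty$. If $e_1(\varphi)>0$, then
$e_k(\varphi)$ and the differences $c_j(\varphi)-c_{j-1}(\varphi)$ are positive
and finite, and
$$c_k(\varphi)\geq c_{k-1}(\varphi)+
\frac{1}{e_k(\varphi)\prod\limits_{j=1}^{k-1}
\big(c_j(\varphi)-c_{j-1}(\varphi)\big)}.$$
\end{theorem}

As explained in \cite{Hi23}, this contains the main results of \cite{DH14} and
\cite{Hi18}, and with them the estimates of \cite{Sk72} and \cite{dFEM04}. See
\cite{Ba26} for recent work on equality in the bound of \cite{DH14}.

Let $\cO_k$ be the ring of holomorphic germs at $0\in\bC^k$ and $\fm$ its maximal
ideal. For an $\fm$-primary ideal $\cI=(g_1,\dots,g_N)$ write
$$\varphi_{\cI}=\frac12\log\sum_{i=1}^N|g_i|^2,\qquad
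e(\cI)=\lim_{m\to\infty}\frac{k!}{m^k}\dim_{\bC}\cO_k/\cI^m.$$
We obtain Theorem \ref{main} from an inequality which is linear in the thresholds
and has no genericity hypothesis:

\begin{theorem}\label{flag}
Let $\cI\subset\cO_k$ be $\fm$-primary and let
$H_1\subset\dots\subset H_k=\bC^k$ be linear subspaces with $\dim H_j=j$. Put
$\gamma_0=0$ and $\gamma_j=c(\varphi_{\cI}|_{H_j})$. Then, for all real numbers
$0<w_1\leq\dots\leq w_k$,
$$\sum_{j=1}^k w_j(\gamma_j-\gamma_{j-1})\geq
k\left(\frac{w_1\cdots w_k}{e(\cI)}\right)^{1/k}.$$
\end{theorem}

\begin{remark}
Equal weights give the inequality $c(\varphi_{\cI})\geq k\,e(\cI)^{-1/k}$ of
\cite{dFEM04}. For a general flag, the weights $w_j=1/(\gamma_j-\gamma_{j-1})$
give Theorem \ref{main} for $\varphi_{\cI}$ in top dimension. Equality holds for
$\cI=(z_1^{d_1},\dots,z_k^{d_k})$ with $d_1\leq\dots\leq d_k$, the coordinate
flag, and $w_j=d_j$.
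\end{remark}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{Hi23}.
It is an induction on the dimension, in which the powers of an ideal are
degenerated to ideals invariant under rotation of one variable. The limit is
controlled by the Demailly-Koll\'ar semicontinuity theorem, a convergence theorem
for Monge-Amp\`ere measures, Hironaka's division theorem and Lech's inequality,
and is then analysed as an envelope of simpler functions. Here all of this is
replaced by Lemma \ref{key}, a direct estimate for the orders of vanishing of one
function along the flag. To our knowledge, that lemma and Theorem \ref{flag} are
new.

The other ideas are borrowed. The convex set of normalized orders of vanishing is
Okounkov's construction (\cite{Ok96}, \cite{LM09}, \cite{KK14}). Separating such a
set by a hyperplane and counting the lattice points below it is the argument used
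for monomial ideals in \cite{dFEM04}. Repeated adjunction along a flag is familiar
from K-stability \cite{AZ22}. The passage from ideals to psh functions follows
\cite{De09}, \cite{DH14} and \cite{Hi23}. The results of Section 3 are known, and
we include their proofs. The second main theorem of \cite{Hi23}, on hypersurfaces,
is independent of the first and is not treated here.

\section{Some tools from pluripotential theory and commutative algebra:}

This section fixes notation and states the four published results that we quote.

\medskip
{\bf 2.1. The Arnold multiplicity:}

For a Borel function $u$ near $0\in\bC^n$, not necessarily psh, let
$$\lambda(u)=\inf\{t>0:\ e^{-2u/t}\text{ is integrable near }0\}.$$
Thus $\lambda(u)=1/c(u)$ for psh $u$, and $\lambda(u|_H)$ is computed with
Lebesgue measure on $H$. We have $\lambda(su)=s\lambda(u)$ for $s>0$, and
$\lambda(\log\|z\|)=1/n$. If $u\leq v+O(1)$, then $\lambda(v)\leq\lambda(u)$.
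H\"older's inequality gives
\begin{equation}\label{holder}
\lambda(u+v)\leq\lambda(u)+\lambda(v).
\end{equation}

{\bf 2.2. Restriction and approximation:}

The next two statements are standard consequences of the Ohsawa-Takegoshi theorem
\cite{OT87}.

\begin{proposition}[{\cite[Proposition 2.2]{DK01}}]\label{restriction}
If $u$ is psh near $0$ and $H\neq\{0\}$ is a linear subspace, then
$\lambda(u)\leq\lambda(u|_H)$.
\end{proposition}

\begin{proposition}[{\cite{De92}; \cite[Theorem 4.2 and its proof]{DK01}}]
\label{approx}
Let $\varphi\not\equiv-\infty$ be psh near $0$ and let $p>0$. On some ball
centered at $0$ there are holomorphic functions $g_1,\dots,g_N$ such that every
$|g_i|^2e^{-2p\varphi}$ is integrable and
$p\varphi\leq\frac12\log\sum|g_i|^2+O(1)$.
\end{proposition}

{\bf 2.3. Mixed Monge-Amp\`ere masses:}

Membership in $\cE$ is a local property \cite{Bl06}. We say that a psh germ is of
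class $\cE$ if it belongs to $\cE$ on a small ball after subtraction of a constant.
This includes germs that are locally bounded off one point. The product
$dd^cu_1\wedge\dots\wedge dd^cu_n$ of functions of class $\cE$ is a Radon measure
\cite{Ce04}. Applying \cite[Lemma 4.1]{ACCH09} to one factor at a time gives the
following comparison theorem.

\begin{proposition}\label{comparison}
Let $u_j,v_j$ be of class $\cE$ near $a$, with $v_j\leq u_j+O(1)$ and
$u_j(a)=-\infty$ for $1\leq j\leq n$. Then
$$\int_{\{a\}}dd^cu_1\wedge\dots\wedge dd^cu_n\leq
\int_{\{a\}}dd^cv_1\wedge\dots\wedge dd^cv_n.$$
\end{proposition}

{\bf 2.4. Hilbert-Samuel multiplicities:}

\begin{proposition}[Demailly, Risler-Teissier]\label{samuel}
If $\cI\subset\cO_n$ is $\fm$-primary, then $e(\cI|_H)=e_k(\varphi_{\cI})$ for
almost every $H\in\Gr(k,n)$.
\end{proposition}

Indeed, \cite[Lemma 2.1]{De09} is the case $k=n$. Applied to $\cI^a\fm^b$, it gives
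$e(\cI^a\fm^b)=\sum_k\binom nk a^kb^{n-k}e_k(\varphi_{\cI})$. So
$e_k(\varphi_{\cI})$ is the mixed multiplicity of $k$ copies of $\cI$ and $n-k$
copies of $\fm$. This equals $e(\cI|_H)$ for general $H$ by \cite{Te73} (see also
\cite[Corollary 17.4.7]{SH06}).

\medskip
{\bf 2.5. Orders of vanishing along a flag:}

Given a flag in $\bC^k$, choose linear coordinates in which
$H_j=\{z_{j+1}=\dots=z_k=0\}$, and let $H_0=\{0\}$. For $0\neq f\in\cO_k$, start
from $f_k=f$ and define, for $j=k,\dots,1$,
\begin{equation}\label{orders}
f_j=z_j^{\alpha_j}h_j\ \text{ on }H_j,\qquad f_{j-1}=h_j|_{H_{j-1}}\not\equiv0.
\end{equation}
Here $\alpha_j$ is the largest integer such that $z_j^{\alpha_j}$ divides $f_j$.
Write $\alpha(f)=(\alpha_1,\dots,\alpha_k)$. Then $\alpha(fg)=\alpha(f)+\alpha(g)$,
and the monomial $z^{\alpha(f)}$ occurs in $f$, with coefficient $f_0\neq0$.

\section{The log canonical thresholds of linear sections:}

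We begin with a form of inversion of adjunction. The ramified covering in its
proof is also used in \cite[Theorem 2.12]{De09}.

\begin{lemma}\label{adjunction}
Let $u$ be psh near $0\in\bC^n$, $n\geq2$, and let $H=\{z_n=0\}$, $a\geq0$. Then
$$\lambda(u+a\log|z_n|)\leq\max\{a,\lambda(u|_H)\}.$$
\end{lemma}

\begin{proof}
Let $t$ exceed the right-hand side, and take an integer $q\geq1$ with
$a/t\leq1-1/q$. The psh function $u(z',z_n^q)$ agrees with $u$ on $H$, so
$e^{-2u(z',z_n^q)/t}$ is integrable near $0$ by Proposition \ref{restriction}.
The substitution $\zeta=z_n^q$ shows that
$e^{-2u(z',\zeta)/t}|\zeta|^{-2(1-1/q)}$ is integrable near $0$. Hence so is
$e^{-2u(z',\zeta)/t}|\zeta|^{-2a/t}$.
\end{proof}

In the rest of this section, $\ell=\log\|z\|$.

\begin{lemma}\label{fubini}
Let $u$ be a Borel function near $0\in\bC^n$ and let $t>\lambda(u)$. For almost
every $H\in\Gr(k,n)$,
$$\lambda\big((u-t(n-k)\ell)|_H\big)\leq t\qquad\text{and}\qquad
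\lambda(u|_H)\leq\frac nk\lambda(u).$$
\end{lemma}

\begin{proof}
On a small ball $B$ centered at $0$, polar coordinates give
$$\int_Be^{-2u/t}\,dV_{2n}=C_{k,n}\int_{\Gr(k,n)}
\Big(\int_{B\cap H}e^{-2u/t}\|z\|^{2(n-k)}\,dV_{2k}\Big)dH.$$
The inner integral is therefore finite for almost every $H$, which proves the
first inequality. By \eqref{holder} it implies
$\lambda(u|_H)\leq t+t(n-k)/k=tn/k$. Let $t$ decrease to $\lambda(u)$ along a
sequence.
\end{proof}

The next proposition is due to Guan and Zhou \cite{GZ15} and to Hi\d{\^e}p
\cite{Hi17}. As in \cite{Hi17}, we prove it by means of the weights
$\|z\|^{2(k-n)}$.

\begin{proposition}\label{generic}
Let $\varphi\not\equiv-\infty$ be psh near $0\in\bC^n$ with Lelong number $\nu>0$,
and write $c_k=c_k(\varphi)$. Then $0<c_1\leq\dots\leq c_n<+\infty$, and

\n i) $c(\varphi|_H)=c_k$ for almost every $H\in\Gr(k,n)$, for $1\leq k\leq n$;

\n ii) $c_{k+1}-c_k\leq c_k-c_{k-1}$ for $1\leq k\leq n-1$.
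\end{proposition}

\begin{proof}
We have $c_1>0$ because $\varphi\not\equiv-\infty$ on some line through $0$, and
$c_n\leq n/\nu$ because $\varphi\leq\nu\ell+O(1)$. Monotonicity follows from
Proposition \ref{restriction}. We make two claims:

\smallskip
(a) $\lambda(c_k\varphi+(n-k)\ell)\leq1$ for $0\leq k\leq n$.

(b) If $k\geq1$, $c>0$ and $\lambda(c\varphi+(n-k)\ell)\leq1$, then
$c(\varphi|_H)\geq c$ for almost every $H\in\Gr(k,n)$.
\smallskip

Claim (a) is clear for $k=0$. For $k\geq1$, write a given $H\in\Gr(k,n)$ as
$\{z_{k+1}=\dots=z_n=0\}$ in unitary coordinates. Since $\log|z_j|\leq\ell$,
applying Lemma \ref{adjunction} $n-k$ times gives
$$\lambda(c_k\varphi+(n-k)\ell)\leq
\lambda\Big(c_k\varphi+\sum_{j>k}\log|z_j|\Big)\leq
\max\{1,c_k\lambda(\varphi|_H)\}.$$
The infimum over $H$ of the last expression is $1$.

For (b), apply Lemma \ref{fubini} to $u=c\varphi+(n-k)\ell$ with $t>1$. For almost
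every $H$ we get $\lambda\big((c\varphi-(t-1)(n-k)\ell)|_H\big)\leq t$, and so by
\eqref{holder}
$$c\,\lambda(\varphi|_H)\leq t+(t-1)(n-k)/k.$$
Let $t$ decrease to $1$ along a sequence.

Together, (a) and (b) give i). Averaging (a) for $k-1$ and $k+1$ by means of
\eqref{holder}, we see that $c=(c_{k-1}+c_{k+1})/2$ satisfies the hypothesis of
(b). Hence $c_k\geq c$, which is ii).
\end{proof}

\section{Proof of the main results:}

In the setting of Theorem \ref{flag}, each $\gamma_j$ is positive and finite, since
$\cI$ lies between $\fm$ and a power of $\fm$. Put
$$L=\sum_{j=1}^kw_j(\gamma_j-\gamma_{j-1})
=w_k\gamma_k-\sum_{j=1}^{k-1}(w_{j+1}-w_j)\gamma_j.$$
The following lemma is the main point of the proof.

\begin{lemma}\label{key}
If $m\geq1$ and $0\neq f\in\cI^m$, then
$$m\leq L\max_{1\leq j\leq k}\frac{\alpha_j(f)}{w_j}.$$
In particular, $L>0$.
\end{lemma}

\begin{proof}
The maximum is positive because $f(0)=0$, and the statement is unchanged when all
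the $w_j$ are multiplied by a positive constant. So we may assume that the maximum
is $1$. Then $\alpha_j\leq w_j$ for all $j$, and we must show that $m\leq L$.

Let $\psi=\varphi_{\cI}$ and $s_j=\sum_{i=1}^{j-1}(w_{i+1}-w_i)\gamma_i\geq0$.
With the notation of \eqref{orders}, we claim that
\begin{equation}\label{climb}
\lambda\big(\log|f_j|+s_j\psi|_{H_j}\big)\leq w_j\qquad(1\leq j\leq k).
\end{equation}
For $j=1$ the left-hand side is $\alpha_1\leq w_1$. Suppose that \eqref{climb}
holds for $j-1$. Since $s_j-s_{j-1}=(w_j-w_{j-1})\gamma_{j-1}$ and
$\lambda(\psi|_{H_{j-1}})=1/\gamma_{j-1}$, inequality \eqref{holder} on $H_{j-1}$
gives
$$\lambda\big(\log|f_{j-1}|+s_j\psi|_{H_{j-1}}\big)\leq w_{j-1}+(w_j-w_{j-1})=w_j.$$
The function on the left is the restriction to $H_{j-1}$ of the psh function
$u=\log|h_j|+s_j\psi|_{H_j}$. Lemma \ref{adjunction} on $H_j$ therefore gives
$$\lambda(u+\alpha_j\log|z_j|)\leq\max\{\alpha_j,w_j\}=w_j,$$
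which is \eqref{climb} for $j$.

Finally, $\log|f|\leq m\psi+O(1)$ because $f\in\cI^m$. So \eqref{climb} for $j=k$
yields $(m+s_k)/\gamma_k\leq w_k$, that is, $m\leq w_k\gamma_k-s_k=L$.
\end{proof}

{\bf 4.1. Proof of Theorem \ref{flag}:}

Consider the set
$$S=\{\alpha(f)/m:\ m\geq1,\ 0\neq f\in\cI^m\}\subset\mathbb R^k.$$
It is closed under taking midpoints: if $f\in\cI^m$ and $g\in\cI^r$, then
$f^rg^m\in\cI^{2mr}$ gives the midpoint of $\alpha(f)/m$ and $\alpha(g)/r$. Hence
$\overline S$ is convex. By Lemma \ref{key}, it does not meet the open convex set
$$Q=\{y\in\mathbb R^k:\ y_j<w_j/L\text{ for all }j\}.$$
So there is a vector $a\neq0$ with $a\cdot y\leq a\cdot s$ for all $y\in Q$ and
$s\in S$. Each $y_j$ is unbounded below on $Q$, so $a_j\geq0$. Normalize $a$ by
$a\cdot w=L$. Then $\sup_{y\in Q}a\cdot y=1$, and therefore
$$a\cdot\alpha(f)\geq m\qquad\text{whenever }0\neq f\in\cI^m.$$
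Since $z^{\alpha(f)}$ occurs in $f$, the monomials $z^\beta$ with $a\cdot\beta<m$
are linearly independent modulo $\cI^m$. In particular there are finitely many of
them, so every $a_j$ is positive. The corresponding cubes $\beta+[0,1)^k$ cover the
simplex $\{y\in[0,+\infty)^k:\ a\cdot y<m\}$. Hence
$$\dim_{\bC}\cO_k/\cI^m\geq\frac{m^k}{k!\,a_1\cdots a_k},\qquad\text{and so}\qquad
a_1\cdots a_k\geq\frac1{e(\cI)}.$$
By the inequality of arithmetic and geometric means,
$$L=\sum_{j=1}^ka_jw_j\geq k\Big(\prod_{j=1}^ka_jw_j\Big)^{1/k}
\geq k\left(\frac{w_1\cdots w_k}{e(\cI)}\right)^{1/k}.$$
\qed

\medskip
{\bf 4.2. Proof of Theorem \ref{main}:}

For each integer $p\geq1$, let $\cI_p\subset\cO_n$ be generated by the functions
$g_i$ of Proposition \ref{approx}, and put $\psi_p=\frac1{2p}\log\sum|g_i|^2$. If
$a$ is a common zero of the $g_i$, then
\begin{equation}\label{zero}
\varphi\leq\frac1p\log\|z-a\|+O(1)\quad\text{near }a.
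\end{equation}

Step 1: The case $e_1(\varphi)=0$.

Here \eqref{zero} fails at $a=0$, so some $g_i(0)$ is nonzero. Thus
$e^{-2p\varphi}$ is integrable near $0$ for every $p$, that is,
$\lambda(\varphi)=0$. Lemma \ref{fubini} gives $c_k(\varphi)=+\infty$.

\smallskip
Step 2: Approximation when $e_1(\varphi)>0$.

Write $c_j=c_j(\varphi)$ and consider only $p>c_n$. Then $e^{-2p\varphi}$ is not
integrable near $0$, so all the $g_i$ vanish at $0$. By \eqref{zero} and
Proposition \ref{comparison}, the Radon measure $(dd^c\varphi)^n$ has mass at least
$p^{-n}$ at each common zero of the $g_i$. These zeros are therefore isolated, and
$\cI_p$ is $\fm$-primary. Propositions \ref{approx} and \ref{comparison} now give
$$\varphi\leq\psi_p+O(1),\qquad\lambda(\varphi-\psi_p)\leq\frac1p,\qquad
e_k(\psi_p)\leq e_k(\varphi).$$

Choose a flag $H_1\subset\dots\subset H_k$ in $\bC^n$, with $\dim H_j=j$, such that
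for all $j\leq k$ and all $p>c_n$,
$$c(\varphi|_{H_j})=c_j,\qquad
\lambda\big((\varphi-\psi_p)|_{H_j}\big)\leq\frac np,\qquad
e(\cI_p|_{H_k})=p^ke_k(\psi_p).$$
These are countably many conditions. By Proposition \ref{generic}, Lemma
\ref{fubini} and Proposition \ref{samuel}, each holds for almost every unitary
image of the coordinate flag, so such a flag exists. In particular
$0<e(\cI_p|_{H_k})\leq p^ke_k(\varphi)$. By \eqref{holder},
$$\lambda(\psi_p|_{H_j})\leq\frac1{c_j}\leq\lambda(\psi_p|_{H_j})+\frac np.$$
Thus $p\,c(\varphi_{\cI_p}|_{H_j})=c(\psi_p|_{H_j})\to c_j$ as $p\to\infty$. Apply
Theorem \ref{flag} to $\cI_p|_{H_k}$, multiply by $p$, and let $p\to\infty$. With
$x_j=c_j-c_{j-1}$, we obtain
\begin{equation}\label{linear}
\sum_{j=1}^kw_jx_j\geq k\left(\frac{w_1\cdots w_k}{e_k(\varphi)}\right)^{1/k}
\qquad\text{for all }0<w_1\leq\dots\leq w_k.
\end{equation}

Step 3: Choice of the weights.

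By Proposition \ref{generic}, $x_1\geq\dots\geq x_k\geq0$. So for $\varepsilon>0$
we may take $w_j=1/(x_j+\varepsilon)$ in \eqref{linear}. The left-hand side is then
at most $k$, whence $e_k(\varphi)\prod_{j\leq k}(x_j+\varepsilon)\geq1$. Letting
$\varepsilon\to0$ gives
$$e_k(\varphi)\,x_1\cdots x_k\geq1.$$
All the factors are finite and nonnegative, so they are positive. Dividing by
$e_k(\varphi)\,x_1\cdots x_{k-1}$ gives the stated inequality. \qed

\begin{thebibliography}{dFEM04}

\bibitem[ACCH09]{ACCH09} P. \AA hag, U. Cegrell, R. Czy\.z and Ph\d{a}m Ho\`ang
Hi\d{\^e}p, {\it Monge-Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl.
92 (2009), 613--627.

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, {\it K-stability of Fano varieties via
admissible flags}, Forum Math. Pi 10 (2022), e15.

\bibitem[Ba26]{Ba26} B. Baily, {\it Homogeneous ideals with minimal singularity
thresholds}, arXiv:2603.08698.

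\bibitem[Bl06]{Bl06} Z. B\l ocki, {\it The domain of definition of the complex
Monge-Amp\`ere operator}, Amer. J. Math. 128 (2006), 519--530.

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, {\it A new capacity for
plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Ce04]{Ce04} U. Cegrell, {\it The general definition of the complex
Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[De92]{De92} J.-P. Demailly, {\it Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[De09]{De09} J.-P. Demailly, {\it Estimates on Monge-Amp\`ere operators
derived from a local algebra inequality}, in Complex Analysis and Digital Geometry,
Uppsala, 2009; arXiv:0709.3524.

\bibitem[dFEM04]{dFEM04} T. de Fernex, L. Ein and M. Musta\c{t}\u{a},
{\it Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004),
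603--615.

\bibitem[DH14]{DH14} J.-P. Demailly and Ph\d{a}m Ho\`ang Hi\d{\^e}p, {\it A sharp
lower bound for the log canonical threshold}, Acta Math. 212 (2014), 1--9.

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar, {\it Semi-continuity of
complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem[GZ15]{GZ15} Q. Guan and X. Zhou, {\it Multiplier ideal sheaves, jumping
numbers, and the restriction formula}, arXiv:1504.04209.

\bibitem[Hi17]{Hi17} Ph\d{a}m Ho\`ang Hi\d{\^e}p, {\it Continuity properties of
certain weighted log canonical thresholds}, C. R. Math. Acad. Sci. Paris 355
(2017), 34--39.

\bibitem[Hi18]{Hi18} Ph\d{a}m Ho\`ang Hi\d{\^e}p, {\it Log canonical thresholds and
Monge-Amp\`ere masses}, Math. Ann. 370 (2018), 555--566.

\bibitem[Hi23]{Hi23} Ph\d{a}m Ho\`ang Hi\d{\^e}p, {\it Singularity invariants of
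plurisubharmonic functions and complex spaces}, arXiv:2304.02238.

\bibitem[KK14]{KK14} K. Kaveh and A. Khovanskii, {\it Convex bodies and
multiplicities of ideals}, Proc. Steklov Inst. Math. 286 (2014), 268--284.

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, {\it Convex bodies
associated to linear series}, Ann. Sci. \'Ecole Norm. Sup. 42 (2009), 783--835.

\bibitem[Ok96]{Ok96} A. Okounkov, {\it Brunn-Minkowski inequality for
multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi, {\it On the extension of $L^2$
holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[SH06]{SH06} I. Swanson and C. Huneke, {\it Integral Closure of Ideals,
Rings, and Modules}, Cambridge University Press, 2006.

\bibitem[Sk72]{Sk72} H. Skoda, {\it Sous-ensembles analytiques d'ordre fini ou
infini dans $\bC^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

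\bibitem[Te73]{Te73} B. Teissier, {\it Cycles \'evanescents, sections planes et
conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}
\end{document}
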